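# Unit Efficiency at Maximal Work in a Generalized Quantum Otto Engine: The Exact Work–Efficiency Limit and Its Attainment by a Two-Qubit XXZ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a generalized quantum Otto cycle (GQOC), the working substance touches a hot and a cold reservoir during both heat strokes. Ahmadi and Mojaveri found numerically that a two-qubit XXZ engine of this kind can convert the net heat of both strokes entirely into work. This occurs only in narrow parameter ranges, and not at their maximum work $\delta/2$, where $\delta$ is the change of anisotropy. We prove that unit efficiency in this sense is attainable at every work output $0<W<\delta$ and for any temperatures $T_h>T_c>0$. No cycle reaches $W=\delta$. We also determine exactly which thermal efficiencies $\eta_{\rm th}$, defined by the heat actually drawn from the hot reservoir, are compatible with a given work. For any number of levels, any couplings and any stroke durations, $\eta_{\rm th}\le\eta_C/[1+(4T_c/\delta)\,\mathrm{artanh}(W/\delta)]$, where $\eta_C$ is the Carnot value. A suitably coupled XXZ chain realizes every pair of positive values allowed by this inequality, always at unit efficiency.

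**Keywords:** Quantum thermodynamics, generalized quantum Otto cycle, work–efficiency trade-off

## I. Introduction

Few-level quantum systems have served as heat engines since the three-level maser [1], and the quantum Otto cycle (QOC) is a standard setting for studying them [2]. Nonthermal reservoirs widen the range of their behavior. Unit efficiency has been reported with squeezed reservoirs [3] and with negative temperatures [4], and population inversion can enlarge the work per cycle [5]. An inversion can itself be produced by two thermal reservoirs acting on different transitions [1,6]. Bera *et al.* used this to build a continuous engine of unit efficiency [7]. Such efficiencies usually omit the cost of the nonequilibrium resource, as do the pseudo-efficiencies of active engines [8].

Ahmadi and Mojaveri [9] introduced the GQOC, whose two heat strokes each involve both reservoirs. For an asymmetrically coupled XXZ chain they obtained a maximum work $W_{\max}\simeq\delta/2$. They also located, numerically, two tracks in parameter space on which both strokes absorb net heat. There the work divided by the absorbed net heat, which we call the *stroke efficiency* $\eta$, equals one. Maximum work and $\eta=1$ occurred at different magnetic fields. Moreover, $\eta$ does not count the heat that passes from one reservoir to the other during a stroke. The *thermal efficiency* $\eta_{\rm th}=W/Q_H$, with $Q_H$ the heat taken from the hot reservoir, does count it.

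In this study we optimize $W$, $\eta$ and $\eta_{\rm th}$ together, comparing three coupling configurations.

1. With the couplings of Ref. [9] unchanged, $\eta=1$ holds together with $W\to\delta/2$ over a whole interval of fields, provided the exchange coupling is negative.
2. Changing one Pauli operator in the coupling gives $\eta=1$ with $W\to\delta$, twice the earlier maximum, at any two temperatures. At the same time $\eta_{\rm th}$ can approach $\eta_C=1-T_c/T_h$.
3. A filtered configuration is exactly optimal among all GQOCs.

The last statement is our main result. We prove that every GQOC with $W>0$ satisfies

$$
W<\delta,\qquad \eta_{\rm th}\le\frac{\eta_C}{1+\dfrac{4T_c}{\delta}\,\mathrm{artanh}\dfrac{W}{\delta}}, \tag{1}
$$

and that the filtered engine realizes every pair $W>0$, $\eta_{\rm th}>0$ obeying Eq. (1), with $\eta=1$.

The upper bound combines two known tools: the relaxation inequality of Shiraishi and Saito [10], and the minimum of the symmetrized relative entropy at fixed total variation [11]. Distances between the states of a cycle have been used to bound or express the efficiency of conventional Otto engines [12,13]. Nonzero work per cycle near the Carnot efficiency is also known in other machines [14,15]. To our knowledge, what is new here is the complete attainable region, Eq. (1) together with its converse, and the fact that demanding $\eta=1$ removes no point of it.

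## II. Description of the Cycle

We set $\hbar=k_B=1$ and $\beta_{h,c}=1/T_{h,c}$, with $T_h>T_c>0$. The working substance has finitely many levels and undergoes four processes.

1. *Non-equilibrium process 1-2.* At fixed levels $E_i^c$, contact with the reservoirs takes the populations from $P^h$ to $P^c$.
2. *Adiabatic process 2-3.* The levels move to $E_i^h$ at fixed populations.
3. *Non-equilibrium process 3-4.* A second contact returns the populations to $P^h$.
4. *Adiabatic process 4-1.* The levels return to $E_i^c$.

During each contact, the populations obey the weak-coupling rate equation

$$
\dot P_i=\sum_{\nu}\sum_{j\ne i}\left(k^\nu_{ij}P_j-k^\nu_{ji}P_i\right),\qquad k^\nu_{ij}=e^{-\beta_\nu(E_i-E_j)}k^\nu_{ji}. \tag{2}
$$

Here $k^\nu_{ij}$ is the rate of the jump $j\to i$ caused by reservoir $\nu$. The rates are constant during a stroke. They are otherwise arbitrary and may differ between the two strokes. A stroke may have finite duration or run to complete relaxation. This class contains both the QOC and the cycles of Ref. [9].

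With $d_i=P_i^h-P_i^c$, the net heats and the work are

$$
Q_{12}=-\sum_iE_i^cd_i,\qquad Q_{34}=\sum_iE_i^hd_i,\qquad W=Q_{12}+Q_{34}. \tag{3}
$$

For $W>0$ the two efficiencies are

$$
\eta=\frac{W}{\max(Q_{12},0)+\max(Q_{34},0)},\qquad \eta_{\rm th}=\frac{W}{Q_H}. \tag{4}
$$

The first is the definition used in Ref. [9]. We measure the size of the adiabatic stroke by

$$
\delta=\max_i(E_i^h-E_i^c)-\min_i(E_i^h-E_i^c), \tag{5}
$$

and write $w=W/\delta$.

### A. Working substance

All three engines use

$$
H_S=\tfrac12\left[B(\sigma_z^{(1)}+\sigma_z^{(2)})+J(\sigma_x^{(1)}\sigma_x^{(2)}+\sigma_y^{(1)}\sigma_y^{(2)})+\Delta\,\sigma_z^{(1)}\sigma_z^{(2)}\right]. \tag{6}
$$

The eigenstates are $|\Phi_1\rangle=|00\rangle$, $|\Phi_2\rangle=|11\rangle$ and $|\Phi_{3,4}\rangle=(|01\rangle\mp|10\rangle)/\sqrt2$. After adding $\Delta/2$ to all levels, which leaves Eq. (3) unchanged, the energies are

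$$
(E_1,E_2,E_3,E_4)=(\Delta-B,\ \Delta+B,\ -J,\ J). \tag{7}
$$

The anisotropy alternates between $\Delta^c$ and $\Delta^h=\Delta^c+\delta$, in agreement with Eq. (5). The eigenstates do not depend on $\Delta$, so the adiabatic strokes preserve populations at any speed.

Each bosonic reservoir couples through one system operator $A_\nu$. The resulting rates are given in Appendix A.

*Configuration X* is the asymmetric engine of Ref. [9]. It has $A_L=\sigma_x^{(1)}+\sigma_x^{(2)}$, $A_R=\sigma_x^{(2)}$ and equal Ohmic spectra. The left reservoir drives $1\leftrightarrow4$ and $2\leftrightarrow4$. The right one drives these two transitions and also $1\leftrightarrow3$ and $2\leftrightarrow3$. In process 1-2 the left reservoir is hot and the right one is cold. In process 3-4 the temperatures are swapped.

*Configuration Z* differs only in having $A_R=\sigma_z^{(2)}$. The right reservoir then drives $3\leftrightarrow4$ alone.

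*Configuration F* has no temperature swap. The cold reservoir couples through $\sigma_x^{(1)}\sigma_y^{(2)}$, which drives $1\leftrightarrow2$ and $3\leftrightarrow4$. The hot reservoir couples through $\sigma_x^{(1)}$, behind a filter that passes only the highest transition frequency.

## III. Analysis of the Cycles

Equations (3) and (7) give $w=d_1+d_2$. For $w>0$ they also give

$$
Q_{12}=w(\Delta^*-\Delta^c),\quad Q_{34}=w(\Delta^h-\Delta^*),\quad \Delta^*=\frac{B(d_1-d_2)+J(d_3-d_4)}{w}. \tag{8}
$$

As a benchmark, the fully thermalized QOC with this working substance always has $W<2\delta/3$. In a Gibbs state, $x=P_1+P_2$ satisfies

$$
\frac{x}{1-x}=e^{-\beta(\Delta-|B|+|J|)}\,\frac{1+e^{-2\beta|B|}}{1+e^{-2\beta|J|}},
$$

and the last fraction lies between $1/2$ and $2$. If $\Delta^h\ge|B|-|J|$, then $x^h<2/3$. Otherwise $\Delta^c<|B|-|J|$, and $x^c>1/3$. In both cases $w=x^h-x^c<2/3$.

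### A. Work and thermal efficiency

**Configuration X.** We take complete relaxation and nondegenerate levels. Appendix A shows that, as $T_h\to\infty$,

$$
P^h\to\tfrac14(1,1,1,1),\qquad P^c\to(p,p,1-3p,p),\qquad W\to\frac{\delta}{2}(1-4p). \tag{9}
$$

It also shows that $p<1/4$ exactly when $\Delta^c+J>0$, and that $p\to0$ as $T_c\to0$ if $|B|<\Delta^c+J$.

**Configuration Z.** The transition graph is a star centered on level 4, and each edge belongs to one reservoir. In the steady state, therefore, each edge carries zero current:

$$
\frac{P_{1,2}}{P_4}=e^{-\beta_L(E_{1,2}-E_4)},\qquad \frac{P_3}{P_4}=e^{2\beta_RJ}. \tag{10}
$$

This holds for Ohmic spectra, and for any others that are nonzero at the transition frequencies. Let $y=\delta/(T_h+T_c)$, fix $a>\ln4$, and choose

$$
B=J=\frac{a+y}{2(\beta_c-\beta_h)},\qquad \Delta^c=-T_hy,\qquad \Delta^h=T_cy. \tag{11}
$$

Put $q=e^{-a}$ and $r=e^{-2\beta_hJ}$, so that $e^{-2\beta_cJ}=qre^{-y}$. At complete relaxation, Eq. (10) yields

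$$
P^c=\frac{(q,\ qr,\ 1,\ qre^{-y})}{\mathcal N},\qquad P^h=\frac{(1,\ qre^{-y},\ q,\ qr)}{\mathcal N}, \tag{12}
$$

where $\mathcal N=1+q+qr(1+e^{-y})$. Hence

$$
w=1-\frac{2q(1+r)}{\mathcal N}>1-4e^{-a}. \tag{13}
$$

To find $Q_H$ we count jumps. In process 1-2 the hot reservoir causes, net, $d_1$ jumps $1\to4$ of energy $2J-\Delta^c$ and $d_2$ jumps $2\to4$ of energy $-\Delta^c$. In process 3-4 it causes $-d_3=d_1$ jumps $3\to4$ of energy $2J$. Thus $Q_H=4Jd_1+T_hyw$. Using $4J\eta_C=2T_c(a+y)$ and $d_1/w<1/(1-4q)$, we obtain

$$
\eta_{\rm th}=\frac{\eta_C\,\delta}{(T_h-T_c)y+2T_c(a+y)d_1/w}>\frac{(1-4e^{-a})\,\eta_C}{1+2T_ca/\delta}. \tag{14}
$$

At any fixed temperatures and any $\delta$, increasing $a$ drives $W$ to $\delta$. If $\delta/a$ grows as well, then $\eta_{\rm th}\to\eta_C$.

**Configuration F.** Fix $a>0$ and choose

$$
B=J=\frac{a+\beta_h\delta/2}{2(\beta_c-\beta_h)},\qquad \Delta^h=-\Delta^c=\frac\delta2 . \tag{15}
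$$

With $\Omega=2J+\delta/2$, this choice is equivalent to either of the relations

$$
a=2\beta_cJ-\beta_h\Omega,\qquad 2\Omega\,\eta_C=\delta+2T_ca. \tag{16}
$$

In both strokes, the transition frequencies of $\sigma_x^{(1)}$ are $\delta/2$, $|2J-\delta/2|$ and $\Omega$. The filter keeps only $\Omega$. Both cold transitions have frequency $2J$. The transition graphs are therefore the paths

$$
\text{1-2:}\quad 2\overset{\rm cold}{\longleftrightarrow}1\overset{\rm hot}{\longleftrightarrow}4\overset{\rm cold}{\longleftrightarrow}3,
\qquad
\text{3-4:}\quad 4\overset{\rm cold}{\longleftrightarrow}3\overset{\rm hot}{\longleftrightarrow}2\overset{\rm cold}{\longleftrightarrow}1 .
$$

Let $S$ be the permutation $1\leftrightarrow3$, $2\leftrightarrow4$. Corresponding edges of the two paths have equal frequencies and matrix elements of equal modulus. If $M$ is the rate matrix of process 1-2, that of process 3-4 is therefore $SMS$.

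Let each contact last a time $t\in(0,\infty]$. One cycle then acts as $(Se^{tM})^2$. The stochastic matrix $Se^{tM}$ has positive entries, so it and its square have the same unique stationary distribution. That distribution is $P^h$. Since $P^c=e^{tM}P^h$,

$$
P^h=SP^c. \tag{17}
$$

In each stroke, the hot edge is the only link between $\{1,2\}$ and $\{3,4\}$. The net number of upward hot jumps per stroke is thus $w$, and $Q_H=2\Omega w$. By Eq. (16), the entropy produced per cycle is

$$
\Sigma=\beta_c(Q_H-W)-\beta_hQ_H=\beta_cw\,(2\Omega\eta_C-\delta)=2aw. \tag{18}
$$

The steady state of $M$ has $P_3/P_1=P_4/P_2=e^{a}$, while that of $SMS$ has $P_3/P_1=P_4/P_2=e^{-a}$. Zero entropy production would require one distribution to be stationary in both strokes, which is impossible. So $\Sigma>0$, and Eq. (18) gives $w>0$. The machine is therefore an engine at every $t$, with

$$
\eta_{\rm th}=\frac{\delta}{2\Omega}=\frac{\eta_C}{1+2T_ca/\delta}, \tag{19}
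$$

independently of $t$.

The function $w(t)$ is continuous, because the stationary distribution is unique. It tends to zero as $t\to0$, because $d=(1-e^{tM})P^h$. As $t\to\infty$ the two steady states are reached, and

$$
w(\infty)=\frac{e^a-1}{e^a+1}=\tanh\frac a2 . \tag{20}
$$

### B. Conditions for unit efficiency

By Eq. (8), an engine has $\eta=1$ exactly when

$$
\Delta^c\le\Delta^*\le\Delta^h. \tag{21}
$$

This is a rewriting of the criterion of Ref. [9]. We can now evaluate it analytically.

For configuration X with $\Delta^c+J>0$, Eq. (9) gives $d\to(\tfrac14-p)(1,1,-3,1)$, so $\Delta^*\to-2J$. For the positive $J$ and $\Delta^c$ studied in Ref. [9], Eq. (21) fails in this limit. This explains why unit efficiency did not accompany $W_{\max}$ there. Suppose instead that

$$
-J<\Delta^c<-2J<\Delta^h,\qquad 0<|B|<\Delta^c+J. \tag{22}
$$

These inequalities require $J<0$, make the levels nondegenerate, and can be met for every $\delta$. Take $T_c$ small enough to make $p$ as small as desired, and then take $T_h$ large but finite. Then Eq. (21) holds, so *the original engine has $\eta=1$ exactly, with $W$ arbitrarily close to $\delta/2$.*

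Configurations Z and F have $B=J$ and, by Eqs. (12) and (17), $P^h=SP^c$. Hence $d_1+d_3=d_2+d_4=0$ and $\Delta^*=0$. Since $\Delta^c<0<\Delta^h$, *both have $\eta=1$ for every $T_h>T_c>0$ and every $\delta$.* In configuration F, $Q_{12}=Q_{34}=W/2$ at every stroke duration.

### C. The second law and the exact work–efficiency limit

The entropy production rate associated with Eq. (2) is [16]

$$
\Pi=\sum_\nu\sum_{i\ne j}k^\nu_{ij}P_j\ln\frac{k^\nu_{ij}P_j}{k^\nu_{ji}P_i}\ge0. \tag{23}
$$

It vanishes only if every transition is balanced for each reservoir separately.

In configuration X this would require $P_i/P_4=e^{-\beta_h(E_i-E_4)}=e^{-\beta_c(E_i-E_4)}$ for $i=1,2$, which is impossible for $B\neq0$. A steady heat current $\Pi/(\beta_c-\beta_h)$ then flows between the reservoirs. So $Q_H$ grows linearly with the contact time and $\eta_{\rm th}\to0$, even where $\eta=1$. Configurations Z and F have no such leak.

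We now prove Eq. (1) for an arbitrary cycle of Sec. II with $W>0$. The system entropy is periodic, so $\Sigma=\oint\Pi\,dt=\beta_c(Q_H-W)-\beta_hQ_H$. Equivalently,

$$
\eta_{\rm th}=\frac{\eta_C}{1+T_c\Sigma/W}, \tag{24}
$$

where $\eta_{\rm th}=0$ if $\Sigma=\infty$.

Let $v=\frac12\sum_i|d_i|$. The positive $d_i$ sum to $v$ and the negative ones to $-v$. Equation (5) therefore gives

$$
W=\sum_i(E_i^h-E_i^c)\,d_i\le\delta\,v. \tag{25}
$$

Appendix B proves that $v<1$ and that

$$
\Sigma\ \ge\ D(P^h\|P^c)+D(P^c\|P^h)\ \ge\ 4v\,\mathrm{artanh}\,v, \tag{26}
$$

where $D(P\|P')=\sum_iP_i\ln(P_i/P'_i)$. Since $w\le v<1$, we obtain $W<\delta$ and $\Sigma/W\ge(4/\delta)\,\mathrm{artanh}\,w$. Substitution in Eq. (24) proves Eq. (1).

For the converse, take any $W>0$ and $\eta_{\rm th}>0$ satisfying Eq. (1), and build configuration F with

$$
a=\frac{\delta}{2T_c}\left(\frac{\eta_C}{\eta_{\rm th}}-1\right). \tag{27}
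$$

By Eq. (19), it has the required thermal efficiency at every $t$. Equation (1) says precisely that $W/\delta\le\tanh(a/2)$. If equality holds, complete relaxation delivers the work $W$, by Eq. (20). If the inequality is strict, the continuity of $w(t)$ supplies a finite $t$ that delivers it. In both cases $\eta=1$, by Sec. III B.

Thus *Eq. (1) is the exact attainable region of the GQOC, and the two-qubit XXZ chain covers all of it at unit stroke efficiency.* No larger working substance and no other choice of rates can improve on it.

As an illustration, take the ratios $T_h:T_c:\delta=12:0.005:0.89$ used in Ref. [9], and set $a=\ln19$. Equations (19) and (20) give $W=0.9\,\delta$ and $\eta_{\rm th}\approx0.97$, with $\eta=1$. This work is $1.8$ times $W_{\max}$ and also exceeds the QOC ceiling $2\delta/3$.

The optimization concerns work per cycle, and its extreme points are slow. Let $\mathcal J_h$ be the hot spectral density, $g_h=\mathcal J_h(\Omega)/2$, and $n_h=(e^{\beta_h\Omega}-1)^{-1}$. The upward hot rate in configuration F is $g_hn_h$, so $w\le g_hn_ht$ and

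$$
0<\frac{W}{2t}\le\frac{\delta\,g_hn_h}{2}.
$$

The power is positive at every finite $t$. However, $w\to1$ requires $\Omega\to\infty$, and for an Ohmic pass band the power then falls exponentially. This accords with the general trade-off between power and efficiency [17].

## IV. A Possible Implementation

Reference [9] proposes superconducting circuits with noisy resistors as reservoirs. In a two-qubit circuit of this kind, configuration Z requires the right reservoir to modulate the frequency of qubit 2, for example through its flux line. The temperature swap is retained and no filter is needed.

Configuration F requires the cold reservoir to act through a two-qubit operator, as noise on a coupler could do. In return, each reservoir acts at one frequency throughout the cycle: $\Omega$ for the hot one and $2J$ for the cold one. Neither the temperatures nor the filter need to be switched.

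In both cases, the rates must be small compared with the transition frequencies and their nonzero differences. The contacts must also be long enough for the Born–Markov and secular approximations to apply. Our results concern this regime, and we have not modeled a specific device.

## V. Summary

We have determined all combinations of work and thermal efficiency available to a GQOC with given temperatures and stroke size $\delta$. They are described by Eq. (1), for any number of levels and any stroke durations. A two-qubit XXZ engine attains all of them while absorbing net heat in both strokes.

Unit stroke efficiency is therefore compatible with work arbitrarily close to $\delta$. This is twice the previously reported maximum and cannot be improved. It requires neither a large temperature difference nor a steady heat leak. With the original couplings, we showed that unit efficiency can accompany $W\to\delta/2$; we do not claim that this value is optimal for those couplings. In every case the thermal efficiency stays below $\eta_C$.

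## Appendix A: Transition rates and the hot limit of configuration X

For a bosonic reservoir with spectral density $\mathcal J_\nu$, the secular Born–Markov equation [18] gives

$$
k^\nu_{ij}=|\langle\Phi_i|A_\nu|\Phi_j\rangle|^2\,\mathcal J_\nu(\omega)\times
\begin{cases}n_\nu(\omega),&E_i>E_j,\\ 1+n_\nu(\omega),&E_i<E_j,\end{cases} \tag{A1}
$$

where $\omega=|E_i-E_j|$ and $n_\nu(\omega)=(e^{\beta_\nu\omega}-1)^{-1}$. The nonzero off-diagonal matrix elements are as follows.

| Operator | Pairs of levels | Squared modulus |
|---|---|---|
| $\sigma_x^{(1)}$ or $\sigma_x^{(2)}$ | 13, 14, 23, 24 | $1/2$ |
| $\sigma_x^{(1)}+\sigma_x^{(2)}$ | 14, 24 | $2$ |
| $\sigma_z^{(2)}$ | 34 | $1$ |
| $\sigma_x^{(1)}\sigma_y^{(2)}$ | 12, 34 | $1$ |

For the parameters used above, each jump operator has at most one nonzero entry in each row and column of the basis $|\Phi_i\rangle$. This remains true when two transitions share a frequency. Diagonal states therefore stay diagonal, and their populations obey Eq. (2). The diagonal part of $\sigma_z^{(2)}$ has no effect on such states.

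In configuration X we have $\mathcal J_\nu(\omega)=\kappa\omega$. As $T_h\to\infty$, each hot rate divided by $T_h$ tends to $\kappa|\langle\Phi_i|A_\nu|\Phi_j\rangle|^2$, while the cold rates stay fixed. Consider any limit point of the steady states.

In process 3-4, divide the balance equations by $T_h$. The limiting rates are symmetric and connect all four levels, so the limit point is the uniform distribution.

In process 1-2, the same operation on the equations for levels 1 and 2 gives $P_1=P_2=P_4\equiv p$. The equation for level 3 contains only cold rates and gives

$$
\frac{1-3p}{p}=\frac{k_{31}+k_{32}}{k_{13}+k_{23}}. \tag{A2}
$$

Both limit points are unique, which proves Eq. (9).

By Eq. (A1), $k_{3i}-k_{i3}=\frac\kappa2(E_i-E_3)$ for $i=1,2$. The numerator on the right of Eq. (A2) therefore exceeds the denominator by $\kappa(\Delta^c+J)$. Hence $p<1/4$ exactly when $\Delta^c+J>0$. If $|B|<\Delta^c+J$, level 3 lies below levels 1 and 2. As $T_c\to0$, the denominator then vanishes and the numerator does not, so $p\to0$.

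## Appendix B: Proof of the entropy production bound

*First inequality of Eq. (26).* We follow the time-reflection argument of Ref. [10]. We give it in full because the sum of the hot and cold rates need not satisfy detailed balance.

Every allowed jump has a reverse. Each connected component of the transition graph is thus either empty throughout a stroke, or has positive populations at all times $s>0$, including $s=\infty$. We discard the empty components. In particular, an occupied level never empties, so $P^h$ and $P^c$ have the same support and $v<1$.

Consider a stroke of duration $t$. For $0<s\le t/2$, define

$$
R(s)=P(t-s),\qquad f_i=P_i/R_i,\qquad F(s)=D\big(P(s)\,\|\,R(s)\big).
$$

The distribution $R$ obeys Eq. (2) with the opposite sign. Hence

$$
\dot F=\sum_i\dot P_i\ln f_i-\sum_if_i\dot R_i
=\sum_\nu\sum_{i\ne j}\left[k^\nu_{ij}P_j\ln\frac{f_i}{f_j}+k^\nu_{ji}R_if_j-k^\nu_{ij}P_j\right].
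$$

Add Eq. (23), and write $z^\nu_{ij}=k^\nu_{ji}R_i/(k^\nu_{ij}R_j)$ for each allowed jump. The result is

$$
\Pi+\dot F=\sum_\nu\sum_{i\ne j}k^\nu_{ij}P_j\left(z^\nu_{ij}-1-\ln z^\nu_{ij}\right)\ge0. \tag{B1}
$$

Since $F(t/2)=0$ and $\Pi\ge0$,

$$
\int_0^t\Pi\,ds\ \ge\ \int_0^{t/2}\Pi\,ds\ \ge\ F(0^+)=D\big(P(0)\,\|\,P(t)\big). \tag{B2}
$$

Complete relaxation follows by letting $t\to\infty$. Adding Eq. (B2) for the two strokes gives the first inequality.

*Second inequality of Eq. (26)* (see also Ref. [11]). Let $u$ and $u'$ be the weights that $P^h$ and $P^c$ assign to the set $\{i:d_i>0\}$. Then $u-u'=v$. The log-sum inequality, applied to this set and its complement, gives

$$
D(P^h\|P^c)+D(P^c\|P^h)\ge v\ln\frac{u(1-u')}{u'(1-u)}=v\ln\left[1+\frac{v}{u'(1-u)}\right].
$$

Because $u'+(1-u)=1-v$, we have $u'(1-u)\le(1-v)^2/4$. The right-hand side is therefore at least

$$
v\ln\frac{(1+v)^2}{(1-v)^2}=4v\,\mathrm{artanh}\,v,
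$$

which completes the proof.
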